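# State-dependent inverse-subordinator time changes: Anomalous aggregation and almost sure occupation-time limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a process run with a heavy-tailed clock whose law depends on the current state. The main example is variable-order subdiffusion, with an arbitrary measurable order bounded away from $0$ and $1$. We assume no regeneration point, no finite partition and no regular variation.

For every underlying path, we identify all almost sure limit points of the empirical measure. Whether a measure is a limit point depends only on its support and is decided by explicit series. For finitely many classes, the possible limit sets are exactly the connected simplicial complexes. Near a non-degenerate minimum of the order, we obtain a law of the iterated logarithm of Strassen type.

We also give necessary and sufficient conditions for aggregation on a bounded set, in probability and almost surely, for one-dimensional diffusions and for Brownian motion in every dimension. When aggregation occurs, the position follows an explicit Gibbs measure in total variation, and the rescaled empirical measure is asymptotically a Pitman–Yor process.

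## 1 Introduction

Subdiffusion in a heterogeneous medium is modelled by the variable-order equation
$$\partial_t^{\alpha(x)}u=Lu,\qquad u(0,x)=f(x),$$
where $L$ generates a Markov process $X$ (Chechkin et al., 2005). Under suitable conditions the solution is $\mathbb E_x[f(X^*_t)]$. Here $X^*$ is $X$ run with the inverse of a clock $T$ such that
$$\mathbb E[e^{-qT_s}\mid X]=\exp\Big(-\int_0^s q^{\alpha(X_r)}dr\Big);$$
see Orsingher et al. (2018) and Savov and Toaldo (2020).

The basic long-time question is where $X^*$ spends its time. Fedotov and Falconer (2012) found that particles collect where $\alpha$ is smallest, an effect called *anomalous aggregation*. Fedotov and Han (2019) formally derived a profile that narrows at a logarithmic rate.

The closest rigorous work we know is Savov and Toaldo (2020), reviewed by Biočić and Toaldo (2026, Section 4.3). It treats Brownian motion on the line, under assumptions on the sublevel sets of $\alpha$ and on its behaviour at infinity. It shows that the time spent away from the minimum is then negligible, and obtains convergence of the position under further hypotheses.

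Yamato (2026) considers a related construction for regenerative processes, in which subordinators are assigned to classes of excursions. For finitely many classes with regularly varying tails, he proves a joint distributional limit theorem in the line of Lamperti (1958) and Barlow et al. (1989). The classes with the heaviest tails dominate. His proof uses the independent subordinators that the classes generate in local time. A general order function has a continuum of classes, and one excursion passes through many of them, so this independence is lost.

Our starting point is to condition on the whole path of $X$. The holding times then form a Poisson process, whatever the path is. We show that both fixed-time and almost sure behaviour are governed by one family of probability measures, which records where the path meets holding times longer than $t$.

Our almost sure theorem continues a different line of work. For two classes of independent durations, a zero–one dichotomy and its integral test go back to Kesten (1970) and Erickson (1973). Aaronson et al. (2005) studied the corresponding question for infinite measure-preserving maps. Coates et al. (2024) proved that, for maps with several equally sticky neutral fixed points, the empirical measures accumulate on a full simplex.

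There are three main results.

First, Theorem 4.1 determines the almost sure limit set of the empirical measure for every path and every order. We know of no earlier description of this set for state-dependent clocks. For reflecting Brownian motion and an order with a unique non-degenerate minimum, magnify the empirical measure around the minimum by $\sqrt{\log t/\log\log t}$. Its limit points are then exactly the probability measures $\mu$ with
$$\sum_{y\in\operatorname{supp}\mu}\langle y,Hy\rangle\le2,$$
where $H$ is the Hessian at the minimum.

Second, Theorem 6.2 decides when a one-dimensional diffusion aggregates on a bounded interval, for an arbitrary order. The odds of being in the interval at time $t$ are comparable to an explicit function $D(t)$. Two integral tests on $D$ give the almost sure behaviour, critical cases included.

Third, Theorem 5.1 describes the aggregated state. In particular, it proves a profile of the kind predicted by Fedotov and Han, in total variation and without continuity of the order.

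We do not treat orders that approach $0$ or $1$, nor scaling limits of the position when there is no aggregation.

Section 2 constructs the clock. Section 3 reduces fixed-time probabilities to an elliptic problem. Section 4 proves the almost sure limit theorem. Sections 5 and 6 describe the aggregated state and give the criteria for aggregation. Section 7 contains examples, including the excursion-dependent model. Appendix A proves two auxiliary lemmas.

## 2 State-dependent time changes

This section defines the model in a form that covers both state-dependent and excursion-dependent clocks.

### 2.1 Construction of the random clock

Let $E$ be a Polish space and fix $0<a\le b<1$. Let $w:E\times(0,\infty)\to(0,\infty)$ be measurable and satisfy
$$\lambda^{-b}\le\frac{w(x,\lambda u)}{w(x,u)}\le\lambda^{-a}\qquad(x\in E,\ u>0,\ \lambda\ge1).\tag{2.1}$$
Then $w(x,\cdot)$ is the tail of a Lévy measure $\nu(x,\cdot)$, which has a density bounded by $b\,w(x,u)/u$. The variable-order case is
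$$w(x,u)=\frac{u^{-\alpha(x)}}{\Gamma(1-\alpha(x))},\qquad \alpha:E\to[a,b]\text{ measurable}.\tag{2.2}$$

Let $Q$ be a measure on $[0,\infty)\times E$, and put
$$\Lambda_t(s,B)=\int_{[0,s]\times B}w(x,t)\,Q(dr\,dx),\qquad\Lambda_t(s)=\Lambda_t(s,E).$$
We assume that $\Lambda_1(\cdot)$ is finite, continuous, strictly increasing and unbounded, with $\Lambda_1(0)=0$. By (2.1), the same holds for every $\Lambda_t(\cdot)$.

Take a Poisson point process with intensity $Q(ds\,dx)\,\nu(x,du)$. We call an atom $(s,x,u)$ a *trap*, met at time $s$, located at $x$, and of depth $u$. Let $T_s$ be the total depth of the traps met up to time $s$. This is a finite, strictly increasing, unbounded pure-jump process. Define
$$X^*_t=x\quad\text{if }t\in[T_{s-},T_s)\text{ for a trap }(s,x,u).$$
These intervals cover Lebesgue-almost every $t$, and the remaining values are irrelevant. The occupation measure is
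$$O_t(B)=\int_0^t1_B(X^*_r)\,dr.$$

For a measurable process $X$, we take $Q(ds\,dx)=ds\,\delta_{X_s}(dx)$ and make the construction conditionally on $X$. With (2.2), this gives the process of the introduction. In Sections 2–4 the measure $Q$ is fixed, so the results there hold for each path of $X$.

### 2.2 Deep traps

Define $\sigma_t$ by $\Lambda_t(\sigma_t)=1$. It is increasing in $t$. We use two probability measures on $E$:
$$\pi_t(B)=\Lambda_t(\sigma_t,B),\qquad h_t(B)=\int 1_B(x)\,w(x,t)\,e^{-\Lambda_t(s)}\,Q(ds\,dx).$$
The first is the mean number of traps in $B$ that are deeper than $t$ and are met by time $\sigma_t$. The second is the law of the location of the first trap deeper than $t$. Clearly $\pi_t\le e\,h_t$.

**Lemma 2.1.** *For $t>0$, $\lambda\ge1$ and $0<\delta\le1$, the following hold.*

1. *$\lambda^{-b}\Lambda_t(s,B)\le\Lambda_{\lambda t}(s,B)\le\lambda^{-a}\Lambda_t(s,B)$.*
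2. *$\mathbb P[T_s\le t]\le e^{-\Lambda_t(s)}$, and $\int(u\wedge t)\,\nu(x,du)\le t\,w(x,t)/(1-b)$.*
3. *The traps met by time $s$ with depth at most $\delta t$ have mean total depth at most $\delta^{1-b}t\Lambda_t(s)/(1-b)$.*
4. *If $\Lambda_t(s)\le M$, then $\mathbb P[T_s<t/2]\ge c>0$, where $c$ depends only on $M$ and $b$.*

*Proof.* Part 1 is (2.1). If $T_s\le t$, no trap deeper than $t$ has been met, which gives the first bound in part 2. The second bound and part 3 follow by integrating $w(x,u)\le(t/u)^bw(x,t)$ over $u\le t$ and $u\le\delta t$.

For part 4, choose $\delta$ so that the mean in part 3 is at most $t/4$. The shallow traps then have total depth less than $t/2$ with probability at least $1/2$. Independently, there is no trap deeper than $\delta t$ with probability at least $\exp(-M\delta^{-b})$. ∎

## 3 Fixed-time distributions

We compare the law of $X^*_t$ with $h_t$. The following lemma controls recently entered traps. Its proof is deferred to Appendix A.

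**Lemma 3.1.** *Each fixed $t>0$ lies in one of the intervals $[T_{s-},T_s)$ almost surely. Moreover, for a constant $C$ depending only on $b$,*
$$\mathbb E\big[(1-T_s/t)^{-b};\,T_s<t\big]\le Ce^{-\Lambda_t(s)/2}.$$

**Theorem 3.2.** *Let $\lambda_0=2^{1/a}$ and $\delta>0$. There are $C=C(a,b)$ and $c=c(a,b,\delta)>0$ such that, for all $t>0$ and Borel $B$, both $p=\mathbb P[X^*_t\in B]$ and $p=\mathbb E[O_t(B)]/t$ satisfy*
$$c\,\big(h_t(B)-\delta\,h_{\lambda_0t}(B)\big)\le p\le C\,h_{\lambda_0t}(B).$$

*Proof.* Since $\Lambda_{\lambda_0t}\le\Lambda_t/2$, we have
$$\int1_B(x)w(x,t)e^{-\Lambda_t(s)/2}\,Q(ds\,dx)\le\lambda_0^b\,h_{\lambda_0t}(B).\tag{3.1}$$
The law of $T_s$ has no atoms for $s>0$. Lemma 3.1 and the Mecke formula therefore give
$$\mathbb P[X^*_t\in B]=\int1_B(x)\,\mathbb E[w(x,t-T_s);\,T_s<t]\,Q(ds\,dx).$$
Now use $w(x,t-T_s)\le w(x,t)(1-T_s/t)^{-b}$, Lemma 3.1 and (3.1). This proves the upper bound for the first quantity.

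For the second, note that
$$O_t(B)\le\sum_{\text{traps }(s,x,u)}1_B(x)\,(u\wedge t)\,1\{T_{s-}<t\}.\tag{3.2}$$
By Lemma 2.1(2), $\mathbb E[O_t(B)]/t\le h_t(B)/(1-b)$, and (3.1) applies again.

For the lower bound, consider the event that some trap in $B$ deeper than $t$ has $T_{s-}<t/2$. There is at most one such trap. On this event, $X^*_t\in B$ and $O_t(B)\ge t/2$. By Lemma 2.1(4) and (3.1), its probability is at least
$$c_M\int_{\{\Lambda_t(s)\le M\}}1_B(x)w(x,t)\,Q(ds\,dx)\ge c_M\big(h_t(B)-e^{-M/2}\lambda_0^b\,h_{\lambda_0t}(B)\big).$$
Choose $M$ large. ∎

The inequalities are linear, so they remain true after averaging over $X$. Write $\bar h_t=\mathbb E[h_t]$. For a Markov process, $\bar h_t$ is $w(\cdot,t)$ times the Green measure of $L-w(\cdot,t)$.

**Corollary 3.3.** *For every process $X$ and Borel set $B$, the following are equivalent as $t\to\infty$: $\mathbb P[X^*_t\in B]\to0$; $O_t(B)/t\to0$ in probability; $\bar h_t(B)\to0$.*

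## 4 Almost sure limit theorem for occupation times

We now prove the main theorem. To allow for magnification of space, we observe the process through a family of maps.

Let $S$ be a compact metric space, and let $\varphi_t:E\to S$ be measurable maps, defined for large $t$, such that
$$\sup\big\{\operatorname{dist}(\varphi_t(x),\varphi_{t'}(x)):x\in E,\ t\le t'\le t\log t\big\}\longrightarrow0.\tag{4.1}$$
A constant family is allowed. Put
$$\mu_t=t^{-1}O_t\circ\varphi_t^{-1},\qquad\pi^\varphi_t=\pi_t\circ\varphi_t^{-1}.$$
We call a set $F\subset S$ *jointly recurrent* if
$$\sum_n\ \prod_{i=1}^k\pi^\varphi_{2^n}(U_i)=\infty\tag{4.2}$$
whenever $U_1,\dots,U_k$ are disjoint open sets, each of which meets $F$.

**Theorem 4.1.** *Almost surely, the weak limit points of $\mu_t$ as $t\to\infty$ are exactly the probability measures on $S$ whose support is jointly recurrent.*

*Proof.* **Step 1: a moment bound.** Let $B_1,\dots,B_k\subset E$ be disjoint. Multiply the bounds (3.2) for these sets. Each term involves $k$ distinct traps, and it vanishes if another trap deeper than $t$ is met before the last of them. The multivariate Mecke formula (Last and Penrose, 2018, Chapter 4) and Lemma 2.1(2) give
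$$\mathbb E\prod_i\frac{O_t(B_i)}t\le(1-b)^{-k}\int e^{-\Lambda_t(s^*)}\prod_i1_{B_i}(x_i)\,w(x_i,t)\,Q(ds_i\,dx_i),$$
where $s^*=\max_is_i$.

Split the integral into the regions $s^*\le\sigma_t$ and $\sigma_{2^{j-1}t}<s^*\le\sigma_{2^jt}$ for $j\ge1$. In the $j$th region, Lemma 2.1(1) gives $\Lambda_t(s^*)\ge2^{a(j-1)}$. It also gives $\Lambda_t(\sigma_{2^jt},B_i)\le2^{bj}\pi_{2^jt}(B_i)$. Hence
$$\mathbb E\prod_i\frac{O_t(B_i)}t\le C\sum_{j\ge0}\epsilon_j\prod_i\pi_{2^jt}(B_i),\qquad\epsilon_j=2^{bjk}\exp(-2^{a(j-1)}).\tag{4.3}$$

**Step 2: there are no other limit points.** Let $U_1,\dots,U_k$ be disjoint open sets for which the series (4.2) converges. Let $V_i$ be open with $\overline{V_i}\subset U_i$. We claim that
$$\min_i\mu_t(V_i)\longrightarrow0\quad\text{a.s.}\tag{4.4}$$
Choose open sets $V_i'$ with $\overline{V_i}\subset V_i'$ and $\overline{V_i'}\subset U_i$. Put $B_i^n=\varphi_{2^n}^{-1}(V_i')$. By (4.1), for large $n$,
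$$\varphi_t^{-1}(V_i)\subset B_i^n\quad(2^{n-1}\le t\le2^n),\qquad B_i^n\subset\varphi_{2^{n+j}}^{-1}(U_i)\quad(2^j\le n\log2).$$

Apply (4.3) with $t=2^n$ and $B_i=B_i^n$, and sum over $n$. The terms with $2^j\le n\log2$ have a finite total, because $\sum_j\epsilon_j<\infty$ and (4.2) converges. For each $n$, the remaining terms contribute at most $Ce^{-cn^a}$.

Thus $\prod_i2^{-n}O_{2^n}(B_i^n)\to0$ almost surely. Since $\mu_t(V_i)\le2^{1-n}O_{2^n}(B^n_i)$ for $2^{n-1}\le t\le2^n$, this proves (4.4).

Almost surely, (4.4) holds simultaneously for all such tuples $(V_i)$ taken from a countable base. If $\operatorname{supp}\mu$ is not jointly recurrent, one of these tuples has $\mu(V_i)>0$ for every $i$. By the portmanteau theorem, $\mu$ is not a limit point.

**Step 3: all remaining measures are limit points.** The limit set is closed, and the space of measures is separable. It therefore suffices to treat one measure $\mu$ with jointly recurrent support.

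Fix $\varepsilon\in(0,1/2)$. Choose distinct $z_1,\dots,z_k\in\operatorname{supp}\mu$ and weights $y_i>0$ of sum one, so that $\sum_iy_i\delta_{z_i}$ is within Prokhorov distance $\varepsilon$ of $\mu$. Let $U_i$ be disjoint open balls around $z_i$ of radius at most $\varepsilon$. Put
$$B_i^n=\varphi_{2^n}^{-1}(U_i),\qquad p_n=\prod_i\pi_{2^n}(B_i^n).$$
By assumption, $\sum_np_n=\infty$.

Fix $\delta<\min_iy_i$ with $\delta^{1-b}/(1-b)\le\varepsilon/2$. For $t=2^n$, let $G_n$ be the event that the traps met by time $\sigma_t$ have both of the following properties.

- Exactly $k$ of them are deeper than $\delta t$. For each $i$, one of these lies in $B_i^n$ and has depth in $(y_it,(1+\varepsilon)y_it]$.
- The others have total depth at most $\varepsilon t$.

The mean number of traps of the $i$th prescribed kind is at least $(1-(1+\varepsilon)^{-a})\pi_t(B_i^n)$. The mean number deeper than $\delta t$ is at most $\delta^{-b}$. By Lemma 2.1(3), the second property has probability at least $1/2$, and it is independent of the first. Hence $\mathbb P[G_n]\ge cp_n$.

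On $G_n$ we have $\tau:=T_{\sigma_t}\in[t,(1+2\varepsilon)t]$ and $O_\tau(B_i^n)\ge y_it$. By (4.1), for large $n$ the measure $\mu_\tau$ is then within $C\varepsilon$ of $\mu$, for an absolute constant $C$.

Next let $m>n$ satisfy $2^m\min_iy_i>2^{n+1}$. On $G_n\cap G_m$, the $k$ deep traps required by $G_m$ are met after time $\sigma_{2^n}$. The existence of such traps in $(\sigma_{2^n},\sigma_{2^m}]$ is independent of $G_n$. Its probability is at most $p_m\prod_iy_i^{-b}$. Therefore
$$\mathbb P[G_n\cap G_m]\le C'\,\mathbb P[G_n]\,\mathbb P[G_m]$$
whenever $m-n$ exceeds a fixed constant. Consequently,
$$\sum_{n,m\le N}\mathbb P[G_n\cap G_m]=O\Big(\big(\textstyle\sum_{n\le N}\mathbb P[G_n]\big)^2\Big).$$
By the lemma of Kochen and Stone (1964), $G_n$ occurs infinitely often with positive probability.

Finally, deleting the traps met before a fixed time $s$ shifts real time by $T_s$ and changes $O_t$ by a measure of bounded total variation. By (4.1), the limit set is unchanged. Kolmogorov's zero–one law now shows that, almost surely, there is a limit point within $C\varepsilon$ of $\mu$. Let $\varepsilon\downarrow0$ along a sequence. ∎

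**Corollary 4.2.** *Let $(B_i)_{i\in I}$ be a finite measurable partition of $E$. Almost surely, the limit set of $(O_t(B_i)/t)_{i\in I}$ is the union of the closed faces of the probability simplex spanned by those $F\subset I$ for which*
$$\sum_n\prod_{i\in F}\pi_{2^n}(B_i)=\infty.$$
*It is a connected simplicial complex. In particular, for every Borel set $B$, $\limsup_tO_t(B)/t$ is almost surely $0$ or $1$, according as $\sum_n\pi_{2^n}(B)$ converges or diverges.*

*Proof.* Take $S=I$, and let $\varphi_t$ record the class. The limit set of a continuous curve in a compact set is connected. ∎

**Remark 4.3.** No assumption on $X$ enters Theorem 4.1. For every process and every order, the empirical measure can therefore converge almost surely only to a Dirac mass.

## 5 Gibbs measures and Pitman–Yor limits

From now on $w$ is given by (2.2), except in Section 7.3, and probabilities include the randomness of $X$. We identify the state that the process reaches when it aggregates.

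Let $K\subset E$ be a Borel set in which $X$ spends an infinite amount of time. Let $Y$ be the trace of $X$ on $K$, obtained by deleting the time spent outside $K$. We assume the following.

**(M)** The process $Y$ is Markov with transition function $P_\ell$. There is a probability measure $m$ on $K$ such that $P_\ell(x,\cdot)\ll m$ for $\ell>0$, and
$$\sup_{x\in K}\int_0^\infty\|P_\ell(x,\cdot)-m\|_{TV}\,d\ell<\infty.$$

By Doeblin's condition, (M) holds for reflecting Brownian motion in a smooth bounded domain, with $K=E$. It also holds for a recurrent one-dimensional diffusion and a compact interval $K$, since the trace is then a reflecting diffusion.

Let $\alpha_*$ be the $m$-essential infimum of $\alpha$ on $K$. After changing $\alpha$ on an $m$-null set, we may assume $\alpha\ge\alpha_*$ on $K$. Define
$$\Phi(t)=\int_Kw(x,t)\,m(dx),\qquad\gamma_t(dx)=\frac{1_K(x)\,w(x,t)\,m(dx)}{\Phi(t)}.$$
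Thus $\gamma_t$ is a Gibbs measure with energy $\alpha$ at inverse temperature $\log t$. For each $\eta>0$ we have $\Phi(t)\ge c_\eta t^{-\alpha_*-\eta}$ for $t\geq 1$. In particular, $\alpha$ converges to $\alpha_*$ in $\gamma_t$-probability.

Given a probability measure $\gamma$ on $S$, attach independent marks of law $\gamma$ to the jumps of an $\alpha_*$-stable subordinator. Let $Z_c$ be the mark of the jump that covers the level $c$. The random measure $\int_0^1\delta_{Z_c}\,dc$ is the Pitman–Yor process with parameters $(\alpha_*,0)$ and base measure $\gamma$ (Pitman and Yor, 1997).

**Theorem 5.1.** *Assume (M), and suppose that $\mathbb P[X^*_t\in K]\to1$.*

1. *$\|\mathbb P[X^*_t\in\cdot\,]-\gamma_t\|_{TV}\to0$.*
2. *Let $\varphi_t:E\to S$ be any measurable maps such that $\gamma_t\circ\varphi_t^{-1}\to\gamma$ weakly along a sequence $t\to\infty$. Along this sequence, $(\varphi_t(X^*_{ct}))_{c>0}$ converges to $Z$ in finite-dimensional distributions, and $\mu_t$ converges in law to $\int_0^1\delta_{Z_c}\,dc$.*
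3. *Suppose in addition that $O_t(K)/t\to1$ almost surely. Then Theorem 4.1 holds with $\pi_t$ replaced by the deterministic measure $\gamma_t$.*

*Proof.* Let $|g|\le1$, and put $g_0=g-m(g)$. The Markov property and (M) give
$$\mathbb E\Big(\int_0^Ng_0(Y_\ell)\,d\ell\Big)^2=2\int_0^N\mathbb E\Big[g_0(Y_\ell)\int_0^{N-\ell}P_rg_0(Y_\ell)\,dr\Big]d\ell\le CN.$$
For $B\subset K$ and $v,y>0$, set
$$\xi_t(v,B,y)=\int_0^{v/\Phi(t)}1_B(Y_\ell)\,w(Y_\ell,yt)\,d\ell.$$
On $K$ we have $w(\cdot,yt)\le C_yt^{-\alpha_*}$, while $\Phi(t)\ge ct^{-3\alpha_*/2}$. Hence, uniformly in $B$,
$$\mathbb E\Big(\xi_t(v,B,y)-v\int_By^{-\alpha}\,d\gamma_t\Big)^2\le C_{v,y}\,t^{-\alpha_*/2}.\tag{5.1}$$

*Part 2.* We use the deep-trap scheme familiar from ageing in trap models; see Ben Arous and Černý (2008). Index the traps in $K$ by the trace time $\ell$, and map them by
$$(\ell,x,u)\mapsto(\ell\Phi(t),\varphi_t(x),u/t).$$
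Given $X$, they form a Poisson process. By (5.1) and the concentration of $\alpha$ under $\gamma_t$, its intensity converges vaguely in probability to
$$dv\,\gamma(dz)\,\alpha_*y^{-\alpha_*-1}dy.$$
Taking Laplace functionals shows that the point process converges in law to the marked jumps of a stable subordinator.

By Lemma 2.1(3), the points with $v\le v_0$ and $y\le\delta$ have conditional mean total depth at most $\delta^{1-b}\xi_t(v_0,K,1)/(1-b)$. This is negligible as $t\to\infty$ and then $\delta\downarrow0$. The finitely many deeper traps therefore converge jointly with their marks and with the endpoints of the intervals that they occupy.

Let $X^K$ be the process built from the traps in $K$ alone. Each fixed $c>0$ is almost surely interior to a jump interval of the limiting subordinator. It follows that part 2 holds for $X^K$. It also follows that $X^K$ is constant on $[(c-\varepsilon)t,ct]$ with probability tending to one, as $t\to\infty$ and then $\varepsilon\downarrow0$.

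Whenever $X^*_r\in K$, we have $X^*_r=X^K_{r-O_r(K^c)}$. By Corollary 3.3, $O_{ct}(K^c)/t\to0$ in probability. The two empirical measures differ in total variation by at most $2O_t(K^c)/t$. Hence the convergence passes to $X^*$.

*Part 1.* Suppose that it fails. Then there are $t_n\to\infty$ and sets $B_n$ such that $\mathbb P[X^*_{t_n}\in B_n]$ and $\gamma_{t_n}(B_n)$ have different limits. This contradicts part 2 with $\varphi_{t_n}=1_{B_n}$, because $Z_1$ has law $\gamma$.

*Part 3.* By Corollary 4.2, $\sum_n\pi_{2^n}(K^c)<\infty$ almost surely. Let $t=2^n$. By (5.1), for all large $n$,
$$\xi_t(1/4,K,1)<\tfrac12\le\pi_t(K)\le1<\xi_t(2,K,1).$$
So the trace time corresponding to $\sigma_t$ lies between $1/(4\Phi(t))$ and $2/\Phi(t)$.

Fix an open set $U\subset S$, and apply (5.1) to $B=K\cap\varphi_t^{-1}(U)$. We obtain
$$\tfrac14\gamma_t(\varphi_t^{-1}U)-e_n\le\pi_t^\varphi(U)\le2\gamma_t(\varphi_t^{-1}U)+e_n,$$
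where $\sum_ne_n<\infty$ almost surely. The series (4.2) therefore converges or diverges together with its counterpart for $\gamma_t$. Joint recurrence can be tested on a countable base, so one null set suffices. ∎

## 6 Criteria for aggregation

We now decide when the hypotheses of Theorem 5.1 hold on a non-compact space.

Let $X$ be a diffusion on $\mathbb R$ in natural scale, started at $0$. Its generator is $\frac d{dm}\frac d{dx}$, where $m$ is a Radon measure of full support. Let $K=[-R,R]$, and define $\Phi$ and $\gamma_t$ as above, without normalizing $m$. Put
$$r(t)=\sup\Big\{r>0:\ r\int_{R<|x|\le r}w(x,t)\,m(dx)\le1\Big\},\qquad D(t)=r(t)\,\Phi(t).$$
Roughly, $r(t)$ is the distance that the process would travel by time $t$ if $K$ contained no traps.

The next lemma is a form of the classical Kac–Krein estimate; see Kotani and Watanabe (1982). A proof is included in Appendix A.

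**Lemma 6.1.** *Let $V$ be a non-zero Radon measure on $\mathbb R$. Let $G$ be the Green function of $-d^2/dx^2+V$ with pole at $0$, and let $\rho=\sup\{r>0:rV([-r,r])\le1\}$. Then*
$$\int G\,dV=1,\qquad G(0)-|y|\le G(y)\le G(0),\qquad\rho/3\le G(0)\le2\rho.$$

**Theorem 6.2.** *Let $\alpha:\mathbb R\to[a,b]$ be any measurable function.*

1. *For large $t$,*
$$\frac{\mathbb P[X^*_t\in K]}{\mathbb P[X^*_t\notin K]}\asymp D(t).$$
*In particular, $\mathbb P[X^*_t\in K]\to1$ if and only if $D(t)\to\infty$.*
2. *Almost surely, $\liminf_tO_t(K)/t$ is $1$ or $0$, according as $\int^\infty(1\wedge D(t)^{-1})\,dt/t$ converges or diverges.*
3. *Almost surely, $\limsup_tO_t(K)/t$ is $0$ or $1$, according as $\int^\infty(1\wedge D(t))\,dt/t$ converges or diverges.*

*Proof.* By (2.1), $r(t)\le r(\lambda t)\le\lambda^br(t)$ for $\lambda\geq1$. Hence
$$\lambda^{-b}\le D(\lambda t)/D(t)\le\lambda^b.\tag{6.1}$$
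The two integrals may thus be replaced by sums over $t=2^n$.

*Part 1.* Let $G$ and $G^{\rm out}$ be the Green functions for $V=w(\cdot,t)m$ and $V^{\rm out}=1_{K^c}V$. Then $\bar h_t=G\,V$. By Lemma 6.1, $G(0)$ and $G^{\rm out}(0)$ tend to infinity. For large $t$, each function is therefore within a factor $2$ of its value at $0$ throughout $K$.

On each component of $K^c$, the two functions are bounded solutions of the same equation, so they are proportional. Consequently,
$$\bar h_t(K)\asymp G(0)\Phi(t),\qquad\bar h_t(K^c)\asymp\frac{G(0)}{G^{\rm out}(0)}\int G^{\rm out}\,dV^{\rm out}\asymp\frac{G(0)}{r(t)}.$$
These two masses add up to one, so
$$\bar h_t(K)\asymp1\wedge D(t),\qquad\bar h_t(K^c)\asymp1\wedge D(t)^{-1}.\tag{6.2}$$
By (6.1), both sets satisfy $\bar h_{\lambda_0t}\le C\bar h_t$. Theorem 3.2, with $\delta$ small, proves part 1.

The convergent cases of parts 2 and 3 follow from (6.2), the bound $\pi_t\le e\,h_t$ and Corollary 4.2. For the divergent cases we collect three facts. Let $L^x$ be the local times with respect to $m$, and let $\tau_\ell$ be the inverse of $L^0$.

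First, the ergodic theorem for local times gives $L^x_{\tau_\ell}/\ell\to1$ almost surely, uniformly on $K$. (This follows from the Ray–Knight theorem and Doob's inequality.) Thus, for large $\ell$ and all $t$,
$$\tfrac12\ell\,\Phi(t)\le\Lambda_t(\tau_\ell,K)\le2\ell\,\Phi(t).\tag{6.3}$$

Second, $\ell\mapsto\Lambda_t(\tau_\ell,K^c)$ is a subordinator, and $G^{\rm out}(0)=\int_0^\infty\mathbb E[e^{-\Lambda_t(\tau_\ell,K^c)}]\,d\ell$. By Lemma 6.1,
$$\mathbb E[e^{-\Lambda_t(\tau_\ell,K^c)}]=e^{-\ell\Psi(t)},\qquad\frac1{2r(t)}\le\Psi(t)\le\frac3{r(t)}.\tag{6.4}$$

Third, by distinguishing the cases $\sigma_t\ge s$ and $\sigma_t<s$,
$$\Lambda_t(s,B^c)\le\tfrac12\quad\Longrightarrow\quad\pi_t(B)\ge\tfrac12\wedge\Lambda_t(s,B).\tag{6.5}$$

*Divergent case of part 2.* Choose an integer $j\ge1/a$, and put $t_n=2^{jn}$ and $\ell_n=1/(4\Phi(t_n))$. Then $\ell_n\ge2\ell_{n-1}$, so the variables
$$\eta_n=\Lambda_{t_n}(\tau_{\ell_n},K^c)-\Lambda_{t_n}(\tau_{\ell_n/2},K^c)$$
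are independent. By (6.4), $\mathbb E[1-e^{-\eta_n}]\asymp1\wedge D(t_n)^{-1}$, which is not summable by (6.1). Hence $\sum_n(\frac12\wedge\eta_n)=\infty$ almost surely.

By (6.3) and (6.5), $\pi_{t_n}(K^c)\ge\frac12\wedge\eta_n$ for large $n$. Corollary 4.2 gives $\limsup_tO_t(K^c)/t=1$.

*Divergent case of part 3.* For $t=2^n$, put $d_n=1\wedge D(t)$ and $\ell_n=d_n/(20\Phi(t))$. Then $\ell_n\to\infty$. By (6.4), the event
$$A_n=\{\Lambda_t(\tau_{\ell_n},K^c)\le1/2\}$$
has probability at least $1/2$. For large $n$, (6.3) and (6.5) give $\pi_t(K)\ge d_n1_{A_n}/40$.

The series $\sum_nd_n1_{A_n}$ diverges with positive probability. Otherwise it would be bounded on an event $A$ of probability at least $3/4$. This is impossible, because $\sum_nd_n\mathbb P[A_n\cap A]\ge\frac14\sum_nd_n=\infty$.

Thus $\limsup_tO_t(K)/t=1$ with positive probability. The pieces of $X$ between $\tau_i$ and $\tau_{i+1}$, together with their traps, are independent. The upper limit does not depend on finitely many of them, so it equals $1$ almost surely. ∎

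**Remark 6.3.** Let $B\subset K$ be any Borel set. Theorems 5.1 and 6.2 show that $\mathbb P[X^*_t\in B]\to1$ if and only if $D(t)\to\infty$ and $\gamma_t(B)\to1$.

**Remark 6.4.** Brownian motion in $\mathbb R^d$ with $d\ge2$ never aggregates on a bounded set $K$. Indeed, $ct^{-b}\le w(\cdot,t)\le Ct^{-a}$ for $t\geq1$, so for $t\ge2$,
$$\bar h_t(K)\le Ct^{-a}\int_0^\infty e^{-ct^{-b}s}\,\mathbb P[X_s\in K]\,ds\le C't^{-a}\log t.$$
Hence $\mathbb P[X^*_t\in K]\to0$, and $O_t(K)/t\to0$ almost surely.

## 7 Examples

We apply the theorems to reflecting Brownian motion, to Brownian motion on the line, and to excursion-dependent clocks.

### 7.1 Reflecting Brownian motion

Let $X$ be reflecting Brownian motion in a smooth bounded domain in $\mathbb R^d$, and let $K=E$ be the closure of the domain. All parts of Theorem 5.1 apply. In particular, for every measurable order, the law of $X^*_t$ is asymptotic in total variation to the normalized density $t^{-\alpha(x)}/\Gamma(1-\alpha(x))$.

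Suppose first that $\alpha$ is $C^2$, with a unique minimum at an interior point $x_0$ and a positive definite Hessian $H$ there. By Laplace's method, $\sqrt{\log t}\,(X^*_t-x_0)$ converges in law to $N(0,H^{-1})$. On this scale the empirical measure converges in law to the Pitman–Yor process with that Gaussian base. The almost sure counterpart is an analogue of the theorem of Strassen (1964).

**Corollary 7.1.** *Let $\mu_t$ be the image of $O_t/t$ under $x\mapsto\sqrt{\log t/\log\log t}\,(x-x_0)$. Almost surely, the family $\mu_t$ is tight as $t\to\infty$, and its limit points are exactly the probability measures with*
$$\sum_{y\in\operatorname{supp}\mu}\langle y,Hy\rangle\le2.$$

*Proof.* Take $S=\mathbb R^d\cup\{\infty\}$ with the chordal metric. Condition (4.1) holds. For $t=2^n$ and a ball $U\subset\mathbb R^d$, Laplace's method gives
$$\gamma_t(\varphi_t^{-1}U)=n^{-J(U)+o(1)},\qquad J(U)=\tfrac12\inf_{y\in U}\langle y,Hy\rangle.$$
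A sufficiently small neighbourhood of $\infty$ has mass $O(n^{-2})$, so no limit point charges $\infty$.

Take distinct points $y_1,\dots,y_k$ and disjoint open balls $U_i$ around them. If $\sum_i\langle y_i,Hy_i\rangle\le2$, then $\sum_iJ(U_i)<1$, and the series diverges. If $\sum_i\langle y_i,Hy_i\rangle>2$, it converges for small balls. Apply Theorem 5.1(3). ∎

Suppose next that $\alpha$ is continuous and has finitely many minimum points $x_i$, all interior, with $\alpha(x)-\alpha_*\asymp|x-x_i|^{\kappa_i}$ near $x_i$. A small neighbourhood of $x_i$ has $\gamma_t$-mass of order $(\log t)^{-\theta_i}$, where
$$\theta_i=d/\kappa_i-\min_jd/\kappa_j.$$
Only the flattest minima survive in distribution. Almost surely, however, the limit points of $O_t/t$ are all the probability measures carried by sets $\{x_i:i\in F\}$ with $\sum_{i\in F}\theta_i\le1$. For example, in dimension one with one quartic minimum, any four quadratic minima can be charged simultaneously, but no five.

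Corollary 4.2 admits a converse.

**Proposition 7.2.** *For every finite connected simplicial complex $\mathcal K$, there is an order on $[0,1]$ for which the almost sure limit set of $O_t/t$ is a copy of $\mathcal K$.*

*Proof.* Assign distinct points $x_i\in(0,1)$ to the vertices. By connectedness, there is a sequence of faces $F_1,F_2,\dots$ in which every face occurs infinitely often and every $F_k\cup F_{k+1}$ is a face. Fix $a<b$ and a strictly decreasing sequence $y_k\to0$ with $a+y_1<b$.

We choose small lengths with $C_{k+1}\le C_k/2$, and write $g_k(n)=C_k2^{-ny_k}$. Given $C_1,\dots,C_k$, first choose $n_k>n_{k-1}$ so large, and then $C_{k+1}$ so small, that
$$\sum_{n\ge n_k}\sum_{j<k}\frac{g_j(n)}{g_k(n)}\le2^{-k},\qquad\sum_{n\le n_k}\sum_{j>k}\frac{g_j(n)}{g_k(n)}\le2^{-k}.$$
For $i\in F_k$, set $\alpha=a+y_k$ on the interval $x_i+(\sum_{j>k}C_j,\sum_{j\ge k}C_j]$. Set $\alpha=b$ elsewhere.

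The complement of any neighbourhood of the points $x_i$ has summable $\gamma_{2^n}$-mass. The intervals of index $k$ have mass comparable to $g_k(n)/\sum_jg_j(n)$. At $n=n_k$, each of them has mass bounded below. Hence the series of every face diverges.

A set of vertices that is not a face is contained in no $F_k\cup F_{k+1}$. Up to a summable error, its terms with $n_k\le n\le n_{k+1}$ therefore add up to $O(2^{-k})$. Its series converges, and Theorem 5.1(3) completes the proof. ∎

### 7.2 Brownian motion on the line

Suppose that $\alpha\ge\alpha_*+\eta$ outside $K$ for some $\eta>0$, and that $\liminf_{|x|\to\infty}\alpha(x)>2\alpha_*$. Then $D(t)\ge t^c$ for some $c>0$ and large $t$, and aggregation holds almost surely. The threshold $2\alpha_*$ is the one found by Savov and Toaldo (2020).

Theorem 6.2 also resolves the behaviour at this threshold. Let $\alpha$ be continuous, with a unique non-degenerate minimum $\alpha_*<1/2$ at $0$. Suppose that $\alpha\ge2\alpha_*$ outside $K$ and that, for some $c>0$ and all large $|x|$,
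$$\alpha(x)=2\alpha_*\Big(1+c\,\frac{\log\log|x|}{\log|x|}\Big).$$
For $\log r\asymp\log t$, the integral defining $r(t)$ is of order $r\,t^{-\alpha(r)}$. It follows that
$$r(t)\asymp t^{\alpha_*}(\log t)^c,\qquad\Phi(t)\asymp t^{-\alpha_*}(\log t)^{-1/2},\qquad D(t)\asymp(\log t)^{c-1/2}.$$
Aggregation therefore holds in probability if and only if $c>1/2$, and almost surely if and only if $c>3/2$. In between, the position converges to $0$ in probability, while $O_t(K)/t$ has every point of $[0,1]$ as a limit point.

### 7.3 Excursion-dependent time changes

In Yamato (2026, Section 4), the cumulative lifetimes $\Gamma^{(i)}$ of the finitely many classes, including the origin, are independent subordinators. The vector of occupation times equals $(\Gamma^{(i)}_s)_i$ at the real time $\sum_i\Gamma^{(i)}_s$. Discard the zero components, and let $\bar\rho_i$ be the Lévy tails of the others.

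**Corollary 7.3.** *Suppose that each $\bar\rho_i$ is regularly varying with index in $(-1,0)$. Almost surely, the limit set of the occupation fractions is the union of the faces $F$ for which*
$$\int^\infty\prod_{i\in F}\frac{\bar\rho_i(t)}{\sum_j\bar\rho_j(t)}\,\frac{dt}t=\infty.$$

*Proof.* Karamata's representation theorem provides functions $w(i,\cdot)\sim\bar\rho_i$ satisfying (2.1). Let $Q$ be the product of Lebesgue measure and counting measure on the classes. Then $\pi_t(\{i\})=w(i,t)/\sum_jw(j,t)$, and Corollary 4.2 gives the claim for the corresponding subordinators $\tilde\Gamma^{(i)}$.

Couple $\Gamma^{(i)}$ and $\tilde\Gamma^{(i)}$ by applying the inverses of the two tails to one Poisson process of unit intensity. The ratio of corresponding jumps tends to one as their size grows. Bounded jumps and drifts contribute $O(s)$ up to time $s$, which is negligible because the means are infinite.

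Hence $\Gamma^{(i)}_s/\tilde\Gamma^{(i)}_s\to1$ almost surely, and likewise for left limits. Both occupation vectors move linearly across each jump, so their normalized limit sets coincide. ∎

For instance, let the dominant tail be $t^{-\alpha}$, and let another class have tail $t^{-\alpha}(\log t)^{-\theta}$ with $0<\theta\le1$. This class is sub-dominant, so its occupation fraction tends to zero in probability. Nevertheless, that fraction has upper limit one almost surely.

## A Proofs of auxiliary results

*Proof of Lemma 3.1.* Let $(s_\delta,x,u)$ be the first trap deeper than $\delta$. Given $s_\delta$, $x$ and all other traps, $u$ has a density. The uncovered times after $T_{s_\delta-}$ form the translate by $u$ of a Lebesgue-null set determined by the other traps. Hence the probability that $t$ is uncovered and $t>T_{s_\delta-}$ is zero. Since $T_{s_\delta-}\to0$ as $\delta\downarrow0$, the first assertion follows.

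For the second, rescale so that $t=1$. Write $T=T_s$ and $\Lambda=\Lambda_1(s)$. For $\beta<1$, put
$$J_\beta=\mathbb E[(1-T)^{-\beta};\,T<1].$$
The Lévy measure of $T$ has a density $n$ with $y\,n(y)\le b\Lambda y^{-b}$ for $y\le1$. The Mecke formula gives $\mathbb E[Tf(T)]=\int\mathbb E[f(T+y)]\,y\,n(y)\,dy$ for $f\ge0$.

Insert $1=(1-T)+T$ in the definition of $J_\beta$. Writing $\mathrm B$ for the beta function, we obtain
$$J_\beta\le\mathbb P[T<1]+b\Lambda\,\mathrm B(1-\beta,1-b)\,J_{\beta-(1-b)}.$$
For $\beta\le0$ we have $J_\beta\le\mathbb P[T<1]\le e^{-\Lambda}$. Starting from $\beta=b$, we reach this range after $k=\lceil b/(1-b)\rceil$ steps. Thus
$$J_b\le C(1+\Lambda)^ke^{-\Lambda}\le C'e^{-\Lambda/2}.\qquad∎$$

*Proof of Lemma 6.1.* The function $G$ is positive and bounded, and it solves $-G''+GV=\delta_0$. It is convex on each half-line, so it is non-increasing in $|y|$ there and $G'(\pm\infty)=0$. Integrating the equation gives $\int G\,dV=1$ and $|G'|\le1$. This proves the first two assertions.

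With $r=G(0)/2$, we have $G\ge r$ on $[-r,r]$. Hence $rV([-r,r])\le1$, that is, $G(0)\le2\rho$.

By convexity, $\int_{[\rho,\infty)}G\,dV=|G'(\rho-)|\le G(0)/\rho$, and the same bound holds on the left. Since $\rho V((-\rho,\rho))\le1$, it follows that $1\le3G(0)/\rho$. ∎
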